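# Rule 110 Is Intrinsically Universal in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The table of Rule 110 can be applied in the plane, to a cell and its western and southern neighbours. We prove that the resulting cellular automaton is intrinsically universal. It has two states and three neighbours, and neither number can be lowered. Folding the plane onto the line shows that the same table, applied to the cells i, i+1 and i+n, is intrinsically universal in dimension one for infinitely many n. The proof rests on a background with many free phases and on four explicit pictures.

## Introduction

A cellular automaton is intrinsically universal when it reproduces every automaton of its dimension, each simulated cell being represented by a block of cells. A long-standing question is how small the transition table of such an automaton can be.

In the plane, E. R. Banks [1] obtained two states with the five cells of the von Neumann neighbourhood, hence a table of 32 entries. This is optimal for the number of states, but it leaves the number of neighbours open. By rolling the plane into a cylinder, Banks also obtained two states and five non-adjacent neighbours on the line. With three adjacent neighbours, N. Ollinger [7] reached six states, and N. Ollinger and G. Richard [9] reached four states, hence 64 entries. The natural candidate with 8 entries is Rule 110, which M. Cook [2] proved Turing universal. His construction does not give intrinsic universality, and Ollinger [8] asks whether the rule has this property.

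We show that the table of Rule 110 is intrinsically universal in the plane, and on the line once one of its neighbours is moved far enough away. The least size of an intrinsically universal table is therefore exactly 8 in both dimensions. We do not settle Ollinger's question for three *adjacent* cells of the line.

As in [9], the proof separates a local study of signals from their global assembly. The simulation by a periodic Boolean circuit follows Banks and B. Durand and Zs. Róka [4], and the folding of the plane is due to Banks. T. Worsch and H. Nishio [10] obtained universality by changing the neighbourhood of a fixed local function designed for that purpose. The new ingredients here are the background and the signals of Rule 110 in the plane, which are unrelated to Cook's gliders.

Section 1 fixes the definitions and reduces the dynamics to a product of binary sequences. Section 2 builds an elementary block and tiles the plane with it. Section 3 programs this tiling and proves the two theorems.

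## 1 Cellular automata, universality and waveforms

A *cellular automaton* of dimension d applies a local function to a finite neighbourhood of every cell of Z^d. We identify it with its global map. The shift σ_s is defined by σ_s(c)(z+s) = c(z).

An automaton F *simulates* an automaton G if there are a block size m, a time T ≥ 1, a vector s, and an injection of the states of G into the blocks of side m, whose cellwise extension ι satisfies F^T ∘ ι = σ_s ∘ ι ∘ G. This relation is transitive.

**Definition 1.** A cellular automaton is *intrinsically universal* if it simulates every cellular automaton of the same dimension.

This is the injective notion of [3, 8]. It implies the weaker notion used in [9].

It suffices to simulate automata with neighbourhood {0, −e₁, …, −e_d}, which we call *one-way*. Indeed, let G have its neighbourhood in [−r,r]^d. In 2dr steps, a one-way automaton with more states can collect at each cell z the states of the cube z − [0,2r]^d, and then apply the rule of G. This computes a shift of G.

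Rule 110 is the Boolean function that vanishes exactly on 111, 100 and 000. We exchange the names of its two states, which gives

φ(a,b,c) = 1 if and only if b = c = 1 or a = b = c = 0.

The automata studied in this paper are

R(c)(z) = φ(c(z), c(z−e₁), c(z−e₂)) on Z²,

R_n(c)(i) = φ(c(i), c(i+1), c(i+n)) on Z.

Thus R₂ is the usual Rule 110, up to a shift and the names of the states.

Write |z| = z₁+z₂. In a space-time diagram of R, the *waveform* of the cell z is the sequence whose value at the *slot* j ∈ Z is the state of z at time j+|z|. For binary sequences u, w, y, write u·w → y if

y(j) = φ(y(j−1), u(j), w(j)) for all j.

In words, y(j) is 1 if both factors are 1, it is 0 if they differ, and it is 1 − y(j−1) if both are 0. A family of waveforms (W_z) is a space-time diagram exactly when W_{z−e₁}·W_{z−e₂} → W_z for every z.

We use three *constants*: the waveform + is 1 exactly at even slots, the waveform − is 1 exactly at odd slots, and the waveform 0 vanishes everywhere. For a constant κ, let κ[j₁,…,j_k] be κ with the listed slots complemented. For even k we name five *pulses*:

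f_k = 0[k], g_k = +[k], h_k = −[k], r_k = +[k,k+1], v_k = −[k,k+1].

For odd k, the definitions are the same with + and − exchanged. The product is symmetric. It is also invariant under *delay*, which adds 1 to all slots and so exchanges + and −.

**Lemma 1.** *The relations of Table 1 hold.*

```
+·+ → +       +·- → 0       +·0 → -       0·0 → +  and  0·0 → -

g0·0 → -      g0·+ → r0     g0·- → f0
f0·0 → -      f0·+ → v0     f0·- → g0
r0·0 → g1     r0·+ → g0     v0·- → r1     h1·+ → +

f0·f0 → +     g0·g0 → +     g0·r0 → +     r0·r0 → h1
g0·h1 → g0    g1·h1 → 0     g0·g1 → f0
g0·v0 → f1    g0·f1 → g1    f0·r0 → g1

r0·r2 → +[0,2]                      +[0,2]·+ → +[0,1,2,3]
+[0,1,2,3]·+[0,1,2,3] → +[1,2,3]    +[0,1,2,3]·0 → -[1,2,3]
+[1,2,3]·-[1,2,3] → 0               -[1,2,3]·- → -[1,3,4]
-[1,3,4]·0 → g4
```
*Table 1: Products of waveforms, up to symmetry and delay.*

*Proof.* The first line follows from the definition. Each other relation agrees with a relation between constants outside the slots 0 to 5, so only these slots need to be checked. Take r₀·0, for example. At negative slots the output is −. At slot 0 both factors vanish and the previous output is 1, so the output is 0. At slots 1 and 2 the factors differ, so the output is 0. From slot 3 on it is − again. The result is −[1] = g₁. The other entries are checked in the same way. ∎

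The relation 0·0 has two solutions. A cell whose two factors are 0 is called *free*, because we may choose its phase. These choices will hold the program.

## 2 The elementary block

We draw only the cells with |z| even. The cell (ρ+x, ρ−x) appears in *row* ρ and *column* x, and rows are printed from top to bottom. Between two printed rows lies a hidden row, made of the products of adjacent entries of the upper one. Thus three consecutive entries u, w, y allow an entry q below w when

u·w → p, w·y → p′ and p·p′ → q for some p and p′.

Every printed entry is +, −, or a pulse on one of these two constants. The hidden rows are then determined by Table 1. For three constants, the rule is as follows.

- If they are equal, the entry below is the same constant.
- If they alternate, the entry below is free.
- Otherwise, the entry below is opposite to the middle one.

In all figures, each row continues on both sides with alternating signs.

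```
        -6 -5 -4 -3 -2 -1  0  1  2  3  4  5  6  7
Step  0  -  +  -  -  +  - g0  -  -  +  -  +  -  +
      1  +  -  +  +  +  -  + g0  +  +  +  -  +  -
      2  -  +  -  +  -  + g1 h1 g0  +  -  +  -  +
      3  -  +  -  +  -  +  +  -  + g1  +  +  -  +

Cut   0  -  +  -  -  +  - g0  -  +  +  -  +  -  +
      1  +  -  +  +  +  -  +  -  -  -  +  -  +  -
      2  -  +  -  +  -  +  -  +  -  +  -  +  -  +
      3  -  +  -  +  -  +  +  -  +  -  +  +  -  +
```
*Figure 1: The step and the cut.*

```
  -8 -7 -6 -5 -4 -3 -2 -1  0  1  2  3  4  5  6  7  8  9 10 11 12 13 14 15 16 17 18 19
0  -  +  -  +  -  -  +  - g0  -  -  +  -  +  -  +  -  +  -  +  -  +  -  +  -  +  -  +
1  +  -  +  -  +  +  +  -  + g0  +  +  +  +  +  +  +  +  +  +  +  +  +  +  +  -  +  -
2  -  +  -  +  -  +  -  + g1 h1 g0  +  +  +  +  +  +  +  +  +  +  +  +  +  -  +  -  +
3  -  +  -  +  +  -  +  +  +  -  + g0  +  +  +  +  +  +  +  +  +  +  +  -  -  +  -  +
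4  +  -  +  -  -  +  -  +  -  + g1 h1 g0  +  +  +  +  +  +  +  +  +  -  +  +  -  +  -
5  -  +  -  +  +  -  +  -  +  +  +  -  + g0  +  +  +  +  +  +  +  -  +  -  -  +  -  +
6  -  +  -  -  -  +  -  +  -  +  -  + g1 h1 g0  +  +  +  +  +  -  +  -  +  +  +  -  +
7  +  -  +  -  +  -  +  -  +  -  +  +  +  -  + g0  +  +  +  -  +  -  +  -  +  -  +  -
```
*Figure 2: The shortcut. Row 7 is row 1 of the step moved six columns to the right. Rows 8 and 9 are rows 2 and 3 of the step, moved likewise.*

```
  -10 -9 -8 -7 -6 -5 -4 -3 -2 -1  0  1  2  3  4  5  6  7  8  9 10
 0  -  +  -  -  -  +  -  +  -  -  +  -  - g0  -  +  -  -  -  +  -
 1  +  -  +  -  +  -  -  +  +  +  +  + g0  +  -  -  +  -  +  -  +
 2  +  -  +  -  +  +  +  -  +  +  + g0 h1 g1  +  +  +  -  +  -  +
 3  -  +  -  +  -  +  -  +  -  + g0  +  -  + g1  +  -  +  -  +  -
 4  -  +  -  +  -  +  -  +  - g1 h1 g1  -  +  -  +  -  +  -  +  -
 5  +  -  +  -  +  -  +  - g2 g2  + g2 g2  -  +  -  +  -  +  -  +
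 6  -  +  -  +  -  +  -  - v2 g2 h3 g2 v2  -  -  +  -  +  -  +  -
 7  -  +  -  +  -  -  + g3 g4 g3  + g3 g4 g3  +  +  -  +  -  +  -
 8  +  -  +  -  +  +  +  -  -  -  -  -  -  - g3  -  +  -  +  -  +
 9  -  +  -  +  -  +  -  +  -  -  -  -  - g3 h4 g4  -  +  -  +  -
10  +  -  +  -  +  -  +  -  +  -  -  - g3  -  +  -  -  -  +  -  +
11  -  +  -  +  -  +  -  +  -  +  - g3 h4 g4  -  +  -  +  -  +  -
12  +  -  +  -  +  -  +  +  -  - g4  -  +  -  -  -  +  -  +  -  +
13  -  +  -  +  -  +  -  -  + g4  +  -  -  +  -  +  -  +  -  +  -
14  +  -  +  -  +  +  +  + g5 h5 g5  +  +  +  +  -  +  -  +  -  +
15  -  +  -  +  -  +  + g5  +  -  + g5  +  +  -  +  -  +  -  +  -
16  +  -  +  -  -  - g5  -  +  -  +  - g5  -  -  -  +  -  +  -  +
17  -  +  -  +  - g5 h6 g6  -  +  - g6 h6 g5  -  +  -  +  -  +  -
18  -  +  -  - g6  -  +  -  -  +  -  -  +  - g6  -  -  +  -  +  -
```
*Figure 3: The node, with a pulse on its right input.*

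**Lemma 2.** *In Figures 1–3, each row is allowed by the previous one. This remains true when every pulse is replaced by its constant.*

*Proof.* Away from the pulses, apply the rule for three constants. Near the pulses, apply Table 1 twice. For example, the three hidden rows of the step, from column −3/2 to column 7/2, are

```
0  f0 f0  -  0  0        0  0 r0 r0  +  +        0 f1  0 g0 r0  0
```

and their adjacent products give rows 1, 2 and 3 in columns −1 to 3.

For the node, we list each hidden row from its first pulse to its last. The adjacent constants are read from the figure.

```
after row  0: f0 f0                 after row  9: r3 g3 0 f4
           1: r0 r0                           10: r3 r3
           2: r0 g0 0 f1                      11: r3 g3 0 f4
           3: r0 r0 0 0 f1 f1                 12: f4 f4
           4: r1 0 0 r1                       13: r4 r4
           5: f2 + r2 r2 + f2                 14: f5 0 0 f5
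           6: r3 f3 g2 g2 f3 r3               15: f5 f5 0 0 f5 f5
           7: f3 (eight times)                16: r5 r5 0 0 0 0 r5 r5
           8: r3 r3                           17: r5 g5 0 f6 0 0 f6 0 g5 r5
```

Their adjacent products are entries of Table 1 and give the next printed row. The shortcut and the cut use only products that already occur in the step. Finally, every relation of Table 1 remains valid when its pulses are replaced by their constants. ∎

The step moves a pulse three columns and delays it by one slot. Its last row is its first row, translated and delayed, so steps can be chained. The shortcut covers the distance of three steps with a delay of one slot instead of three. The cut destroys the pulse.

The *inputs* of the node are the cells of row 0 in columns −3 and 3. Its *outputs* are the cells of row 18 in columns −6 and 4.

**Lemma 3.** *With the constants of Figure 3, the node behaves as follows.*

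1. *A pulse g₀ on one input gives g₆ on both outputs.*
2. *Pulses g₀ on both inputs give no output pulse.*
3. *A pulse g₀ on one input and a pulse g₂ on the other give g₈ on both outputs.*

*Proof.* The constants of rows 0 to 6 are symmetric about column 0. Row 4 of the figure is symmetric too, so the figure and its mirror image prove (1).

Suppose both inputs carry a pulse. In rows 0 to 3, the only cell that depends on both is the central cell of row 3. The pulses in columns ±4 of that row disappear as in the figure.

In case (2), the central cell is r₀·r₀ → h₁. Both of its neighbours are +, and h₁·+ → +. Hence row 4 contains no pulse.

In case (3), the central cell is r₀·r₂ → +[0,2]. By the last part of Table 1, columns −1, 0, 1 of row 4 are then

−[1,2,3], +[1,2,3], −[1,2,3].

The hidden row below them is −[1,3,4], 0, 0, −[1,3,4]. Row 5 therefore contains g₄ in columns ±1 and ±2, and no other pulse. This is row 5 of the figure delayed by two slots. ∎

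We now assemble the blocks. Let

a = (61,11), b = (9,63), Γ = Za + Zb.

The *network* is the directed graph on Γ with edges z → z+a and z → z+b. The *level* of z ∈ Γ is |z|/72. A *program* labels each edge as *fast*, *slow* or *cut*.

A *run* of a program is a set of pulses arriving at the inputs of the vertices, at even times, according to these rules.

- A pulse arriving at time t is sent along both outgoing edges. It reaches the next vertex at time t+82 on a fast edge, at time t+84 on a slow edge, and never on a cut edge.
- Two pulses arriving simultaneously on the two inputs annihilate.
- If two pulses arrive on the two inputs at times t and t+2, only the later one is sent on.

Apart from the last two cases, we require arrivals at a vertex to be at least 20 time steps apart.

**Proposition 1.** *Every program has an idle space-time diagram of R, of period 2 in time, that is invariant under the translations preserving the program. Every run is realised by perturbing this diagram.*

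*A pulse that arrives at a vertex at time t, and reaches the next ones by time t′, causes perturbations only during [t,t′]. At time t it complements only its input cell, and at time t′ only input cells of the next vertices.*

*Proof.* Place a node with its origin at each point of Γ. The vectors a and b correspond to 36 rows, and to +25 and −27 columns respectively. Nodes of the same level are thus 52 columns apart. In each row of Figure 3, columns −10 and 10 carry the same sign, so the alternating parts of adjacent nodes agree.

It remains to fill rows 18 to 35. Row 18 is symmetric about column −1. To the right of this axis, it is the first row of a step based in column 4, delayed by six slots. We fill the strip between columns −1 and 25 in one of three ways.

- A slow edge consists of six steps.
- A fast edge consists of a step, a shortcut and two steps.
- A cut edge consists of a step, a cut and four steps.

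In the last row of a step, every cell is free except the pulse and the four cells on its left. This row may therefore be replaced by the first row of a cut or, after the sixth step, by row 0 of the next node. In both cases the five forced cells agree. After the sixth step the pulse is in column 22, which is the left input of the node based in column 25.

In rows 18 to 35, the three cells centred on column −1 are alternating constants that do not depend on the type of edge. The same holds for column 25. For the shortcut, these two axes are columns −8 and 18 of Figure 2. We may therefore fill each strip between columns −27 and −1 with the mirror image of any of the three edges, and adjacent strips fit along their common axis. The constants of the resulting picture form the idle diagram.

A pulse g₀ on an input leaves the node at slot 6. It reaches the next input at slot 10 on a fast edge and at slot 12 on a slow edge. Time is the slot plus |z|, and |a| = |b| = 72, so the travel times are 82 and 84. Lemma 3 gives the other rules.

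An arrival at slot 0, or a pair of arrivals at slots 0 and 2, perturbs the node and its edges only in slots 0 to 14. The product relation at slot j involves only slots j−1 and j. Arrivals at least 20 steps apart therefore do not interact.

Finally, between two successive inputs, every perturbed slot lies between the slots of those inputs, while |z| lies strictly between their two values. A pulse on a cut edge disappears within 50 time steps. This proves the last assertion. ∎

## 3 Simulating cellular automata

The *lag* of a pulse is its arrival time minus 82 times its level. A fast edge preserves the lag, and a slow edge increases it by 2. A bit is represented by the presence or absence of a pulse with a prescribed lag.

A *circuit* is a plane acyclic graph, drawn monotonically from its inputs to its outputs, with in-degrees and out-degrees at most 2. Its edges are meant to become disjoint paths of the network. These paths are entirely fast, except that a *marked* edge contains exactly one slow edge of the network.

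**Lemma 4.** *Every Boolean map γ with γ(0) = 0 is computed by a circuit whose inputs and outputs all have the same lag. There is also an unmarked circuit that crosses two wires and preserves their lags, provided these lags are equal or at least 20 apart.*

*Proof.* A vertex of out-degree 2 duplicates a bit. A vertex of in-degree 2 computes x⊕y on inputs of equal lag.

The classical planar crossover (see [6]) computes m = x⊕y, and then x⊕m = y and m⊕y = x. If the two lags are at least 20 apart, each pulse goes through it as if it were alone.

To compute x∧¬y, send y through a marked edge and duplicate it. Let x meet the first copy at a vertex, and let the result meet the second copy at another vertex.

- If only x is present, it passes both vertices with its lag unchanged.
- If y is present, the first vertex emits exactly one pulse, with the increased lag, whether or not x is present. The second vertex annihilates it.

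We obtain x∧y as x∧¬(x∧¬y). Each coordinate of γ is a sum modulo 2 of nonempty products of variables, so it can be computed with these gates. By adding terms x⊕x, we may assume that every input and every output is used. ∎

Let G be a one-way automaton in dimension two. Code its states by distinct nonzero words of β bits. Extend its local function to a map γ from 3β bits to β bits with γ(0) = 0.

**Proposition 2.** *Let A be large enough, and let u₁, u₂ ∈ Γ lie within distance 4000 of Ae₁ and Ae₂ respectively. Put Λ = Zu₁+Zu₂ and s = 100(u₁+u₂). There are a Λ-periodic configuration c₀, distinct cells p₁,…,p_β within distance A/10 of the origin, and a time T with the following property.*

*For a configuration c of G, let E(c) be c₀ with the cell k₁u₁+k₂u₂+p_i complemented exactly when bit i of c(k₁,k₂) is 1. Then*

R^T(E(c)) = σ_s(E(G(c))).

*Proof.* We first draw a periodic circuit that does not depend on A. We then place it in the network and set its timing.

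*Drawing.* Let K be the open cone spanned by a and b. The segments from 0 to (100,100), (101,100) and (100,101) have their directions in K. Perturb them into three generic polygonal arcs with the same ends and with all directions in K. These arcs avoid the other points of Z². Apart from their ends, their Z²-translates meet only in transversal double points, finitely many modulo Z².

Replace each arc by β parallel wires. Near each point of Z², insert the following, in this order:

- the circuit for γ, fed by the three incoming bundles;
- one vertex on each of its β outputs, called a *port*;
- an unmarked circuit that makes three copies of each bit and feeds the outgoing bundles.

Replace every crossing of two wires by a crossover. The inserted pieces can be made arbitrarily small, and narrow enough for all their edges to have directions in K. We take them to lie within distance 1/100 of the points they replace, and to occupy less than a tenth of the height of any path from one port to the next. The result is a Z²-periodic plane graph H.

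*Placement.* Apply to H the linear map sending e_i to u_i. For large A, all directions remain in K, so every edge is an increasing curve in the coordinates (a,b). Lengths of edges, and distances between disjoint edges, grow linearly with A.

Move each vertex to a nearby point of Γ, and replace each edge by a path of steps a and b that stays within a bounded distance of it. Two edges with a common end meet there at a fixed angle, so their paths can be chosen disjoint apart from that end. Make these choices Λ-periodically, with the β ports of each group on one level. Cut all unused edges of the network.

*Timing.* Let ℓ₀, ℓ₁ and ℓ₂ be the levels of s, s+u₁ and s+u₂. Put T = 83ℓ₀, which is even. A wire of bundle i leads from one port to the next in time exactly T if it gains the lag T − 82ℓ_i. It must therefore contain

N_i = (T − 82ℓ_i)/2

slow edges. As A grows, N₀/ℓ₀ equals 1/2, while N₁/ℓ₁ and N₂/ℓ₂ tend to (83·200/201 − 82)/2, which is about 0.29.

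We can thus spread these slow edges evenly over the parts of the wire that lie outside the inserted pieces. For large A, every stretch between two consecutive pieces contains at least 100 slow edges and at least 100 fast ones. Suppose that all ports receive their bits at a multiple of T. Then the 3β inputs of each circuit for γ have the same lag, and its outputs reach their ports at the next multiple of T.

At a crossing of two wires, each wire carries pulses whose lags lie in one class modulo T. Suppose the two classes are less than 20 apart. On one of the wires, move 20 slow edges from the stretch after the crossover to the stretch before it. This changes the lag there by 40 and changes nothing at the other pieces. After doing this at the finitely many crossings modulo Λ, all the hypotheses of Lemma 4 hold.

*Encoding.* Let c₀ be the idle diagram of this program at time 0. Let p₁,…,p_β be the input cells used by the ports near the origin. By Proposition 1, E(c) is the configuration in which the ports are just receiving the bits of c.

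The group of ports with index k+(100,100) receives, at time T, the value of γ on c(k), c(k−e₁) and c(k−e₂). This is the code of G(c)(k). By the last assertion of Proposition 1, no other cell is perturbed at that time. Since T is even and s ∈ Λ, the idle diagram at time T is c₀ = σ_s(c₀). The equality follows. ∎

**Theorem 1.** *The automaton R is intrinsically universal. No automaton of dimension two with fewer states or fewer neighbours is intrinsically universal.*

*Proof.* The lattice Γ has index 61·63 − 11·9 = 3744 in Z². Given a one-way automaton G, take a large multiple A of 3744 and apply Proposition 2 with u_i = Ae_i. Cut the plane into squares of side A centred on the points of Λ. The content of each square in E(c) is an injective function of one state of c, and this function is the same for all squares. Hence R simulates G.

An automaton with one state is trivial. If an automaton has at most two neighbours, they lie on a line. In any automaton that it simulates, the state of a cell after k steps then depends only on a strip whose width is independent of k. This fails for the disjunction of c(z), c(z−e₁) and c(z−e₂). ∎

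**Theorem 2.** *The automaton R_n is intrinsically universal for every large enough n ≡ 2377 (mod 3744). No automaton of dimension one with a table of fewer than 8 entries is intrinsically universal.*

*Proof.* Fix an intrinsically universal automaton of dimension one, such as that of [7], and a one-way automaton U that simulates it. Let G act as U on each vertical line of Z².

Put A = n − 2377, u₁ = (n,−1) and u₂ = (0,A). Both vectors belong to Γ, because 40a − 7b = (2377,−1) and 3744Z² ⊂ Γ. Proposition 2 therefore applies for large n.

The map π(z) = −z₁ − nz₂ sends Z² onto Z and has kernel Zu₁. It identifies the u₁-periodic configurations of the plane with the configurations of the line. Under this identification R becomes R_n, since π(z−e₁) = π(z)+1 and π(z−e₂) = π(z)+n.

If c is constant along horizontal lines, then E(c) is u₁-periodic. Its image on the line is a configuration of period nA in which the bits of c(0,k) complement the cells −knA + π(p_i). The integers π(p_i) are distinct and smaller than nA/2 in absolute value. This is an injective encoding by blocks of length nA, in reverse order. Thus R_n simulates the mirror image of U, which is intrinsically universal.

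A table with fewer than 8 entries has one state, or at most one neighbour, or two states and two neighbours. The first two cases give trivial automata. In the last case, inspection of the sixteen Boolean functions of two variables shows that every iterate is an affine function, a conjunction, a disjunction, or a translate of the first or second iterate. Two players who hold the two halves of the input can then compute it by exchanging a bounded number of bits. For an intrinsically universal automaton, this prediction problem requires Ω(k) bits on inputs of length k [5]. ∎

## Conclusion

Two states and three neighbours suffice for intrinsic universality in dimensions one and two, and the table of Rule 110 attains this minimum in both. The construction relies on the free cells of a background of period two: their phases carry the whole program, while finite pulses carry the data. On the line, the method needs a cylinder wide enough to hold a circuit. It gives no information on the case n = 2, which is Ollinger's question.

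## References

[1] E. R. Banks. Universality in cellular automata. *11th Annual Symposium on Switching and Automata Theory*, IEEE, 1970.

[2] M. Cook. Universality in elementary cellular automata. *Complex Systems* 15, 2004.

[3] M. Delorme, J. Mazoyer, N. Ollinger and G. Theyssier. Bulking II: Classifications of cellular automata. *Theoretical Computer Science* 412, 2011. arXiv:1001.5471.

[4] B. Durand and Zs. Róka. The Game of Life: universality revisited. In *Cellular Automata: A Parallel Model*, Kluwer, 1999.

[5] E. Goles, P.-E. Meunier, I. Rapaport and G. Theyssier. Communication complexity and intrinsic universality in cellular automata. *Theoretical Computer Science* 412, 2011. arXiv:0912.1777.

[6] W. F. McColl. Planar crossovers. *IEEE Transactions on Computers* C-30, 1981.

[7] N. Ollinger. The quest for small universal cellular automata. *ICALP 2002*, LNCS 2380.

[8] N. Ollinger. Intrinsically universal cellular automata. *EPTCS* 1, 2009. arXiv:0906.3213.

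[9] N. Ollinger and G. Richard. A particular universal cellular automaton. *EPTCS* 1, 2009. arXiv:0906.3227.

[10] T. Worsch and H. Nishio. Variations on neighborhoods in CA. *RIMS Kôkyûroku* 1554, 2007.
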